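\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathptmx}
\theoremstyle{definition}
\newtheorem{thm}{\indent\sc Theorem}[section]
\newtheorem{prop}[thm]{\indent\sc Proposition}
\newtheorem{cor}[thm]{\indent\sc Corollary}
\newtheorem{lem}[thm]{\indent\sc Lemma}
\newtheorem{cond}[thm]{\indent\sc Condition}
\newtheorem{rem}[thm]{\indent\sc Remark}
\newtheorem{exa}[thm]{\indent\sc Example}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\HO}{\operatorname{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Ger}{\mathrm{G}}

\begin{document}
\title{A short proof of the Gersten-type conjecture for henselian local rings of normal crossing varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be the henselization of a local ring of a simple normal crossing variety in characteristic $p>0$. M.~Sakagaito proved that the Cousin complexes of K.~Sato's logarithmic Hodge-Witt sheaves $\lambda^n_r$ on $\spec(A)$ are exact. We deduce this from the regular case by one Mayer-Vietoris argument, which treats all degrees together and uses neither rigidity nor cohomological dimension. The same argument gives Sakagaito's theorem for general coefficients, without its hypothesis on the base field. We also show that the statement fails for some normal crossing varieties which are not simple, and we bound the failure.
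\end{abstract}

\section{Introduction}

Let $X$ be a noetherian scheme of finite dimension and $\cF$ an \'etale sheaf on $X$. The $q$-th row of the first page of the coniveau spectral sequence (cf.\ \cite[\S1]{CHK}) is a complex $C_q(X,\cF)$ with terms
\[
C^s_q(X,\cF)=\bigoplus_{x\in X^{(s)}}\HO^{s+q}_x(X,\cF)\qquad(s\geq0).
\]
Adding $\HO^q(X,\cF)$ in degree $-1$ gives the Cousin complex
\begin{equation}\label{cousin}
0\to\HO^q(X,\cF)\to\bigoplus_{x\in X^{(0)}}\HO^q_x(X,\cF)\to\bigoplus_{x\in X^{(1)}}\HO^{q+1}_x(X,\cF)\to\cdots.
\end{equation}
The \textbf{Gersten-type conjecture} for $\cF$ on a local scheme $X$ asserts that (\ref{cousin}) is exact.

A normal crossing variety over a field $k$ is a $k$-scheme $Y$ of finite type and of pure dimension $d$ whose \'etale local models are
\[
M_b=\spec\bigl(k[T_0,\dots,T_d]/(T_0\cdots T_b)\bigr)\qquad(0\leq b\leq d).
\]
It is \emph{simple} if its irreducible components are smooth. For $\operatorname{char}(k)=p>0$, $n\geq0$ and $r>0$, Sato \cite[Definition 3.1.1]{Sa} introduced the sheaf
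\[
\lambda^n_{Y,r}=\operatorname{Im}\Bigl(d\log:\mathbb{G}_{m,Y}^{\otimes n}\to\bigoplus_{y\in Y^{(0)}}i_{y*}W_r\Omega^n_{y,\log}\Bigr).
\]
In the regular case this is $W_r\Omega^n_{Y,\log}$, and the conjecture is a theorem of Gros-Suwa \cite{GS} and Shiho \cite{Sh}. In \S\ref{main} we give a short proof of Sakagaito's extension \cite[Theorem 1.1]{Sak}:

\begin{thm}\label{A}(cf.\ Theorem \ref{lambda})
Let $Y$ be a simple normal crossing variety over any field of characteristic $p>0$, and let $y\in Y$. Then the complex (\ref{cousin}) of $\lambda^n_{Y,r}$ on $\spec(\cO^h_{Y,y})$ is exact for all integers $q$, $n\geq0$ and $r>0$.
\end{thm}

The word ``simple'' is absent from the statements in \cite{Sak}, but the proof there uses the smoothness of the components (see \cite[\S2.1]{Sak}). Without some such hypothesis the theorem is false. In \S\ref{nonsimple} we prove the following, where the \emph{branches} at $y$ are the irreducible components of $\spec(\cO^{sh}_{Y,y})$.

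\begin{prop}\label{B}(cf.\ Proposition \ref{transfer}, Example \ref{counter})
Let $Y$ be any normal crossing variety in characteristic $p$. Let $m$ be the order of the group of permutations of the branches at $y$ induced by the absolute Galois group of $\kappa(y)$. The conclusion of Theorem \ref{A} holds if $p\nmid m$. For every $p$ it fails in an example with $m=p$.
\end{prop}

We outline the proof of Theorem \ref{A}. Write $Y=Z\cup D$ with $D$ a component, and put $V=Z\cap D$. Restriction from $Z$ or $D$ to $V$ is zero at the generic points of $Y$. On $Z$ and $D$, by induction, every local cohomology class at a non-generic point is a boundary from points of smaller codimension. So restriction is zero on all local cohomology. The Mayer-Vietoris sequences therefore break up into exact sequences of complexes
\[
0\to C_q(V)[-1]\to C_q(Y)\to C_q(Z)\oplus C_q(D)\to0,
\]
and the theorem is read off from their cohomology. The required facts about $\lambda^n_r$ come from a local retraction of $Y$ onto $D$.

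The argument also applies to the general coefficients of \cite{Sak}. By a \emph{henselian localization} of $X$ we mean a scheme obtained from $X$ by one or more steps $X\mapsto\spec(\cO^h_{X,x})$. We need only the following part of \cite[Condition 2.11]{Sak} (see Remark \ref{conv}).

\begin{cond}\label{cond}
We are given an integer $N$, a sheaf $\cF_X$ on each simple normal crossing variety $X$ over $k$, and a map $i^*\cF_X\to\cF_Z$ for each closed immersion $i:Z\to X$ of such varieties. For $q\geq N$ we require:
\begin{enumerate}
\item[(a)] $\HO^q(S,i^*\cF_X)\to\HO^q(S,\cF_Z)$ is bijective for each henselian localization $S$ of $Z$;
\item[(b)] if $X$ is smooth, the complex (\ref{cousin}) of $\cF_X$ is exact on each henselian localization of $X$.
\end{enumerate}
\end{cond}

\begin{thm}\label{C}(cf.\ \S\ref{general})
Assume Condition \ref{cond}. Let $Y$ be a simple normal crossing variety over $k$, let $i:Z\to Y$ be a union of irreducible components, and let $j$ be the complementary open immersion. For $q\geq N$ the following hold.
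\begin{itemize}
\item[$\mathrm{P}_1$:] $\HO^{s+q}_y(Z,i^*\cF_Y)\to\HO^{s+q}_y(Z,\cF_Z)$ is bijective for $y\in Y^{(s)}\cap Z$.
\item[$\mathrm{P}_2$:] For $y\in Y^{(s)}\cap Z$ the natural maps form an exact sequence
\[
0\to\HO^{s+q}_y(Y,j_!j^*\cF_Y)\to\HO^{s+q}_y(Y,\cF_Y)\to\HO^{s+q}_y(Z,\cF_Z)\to0.
\]
\item[$\mathrm{P}_3$:] The complex (\ref{cousin}) of $\cF_Y$ is exact on each henselian localization of $Y$.
\end{itemize}
Put $T=0$ if $\cF_Y$ is torsion and $T=1$ otherwise. Then $\HO^{s+q}_y(Y,\cF_Y)$ is torsion for $y\in Y^{(s)}$ and $q\geq T$.
\end{thm}

For $q\geq\max\{N,T\}$ all groups in $\mathrm{P}_1$--$\mathrm{P}_3$ are torsion. Taking $\ell$-primary parts for a prime $\ell$ gives \cite[Theorem 1.2]{Sak}, without its hypothesis $\operatorname{cd}_\ell(k)<\infty$. The case of $\mu_l^{\otimes n}$ \cite[Corollary 1.3]{Sak} is Corollary \ref{mu}.

The only earlier proof of these theorems that we know is the one in \cite{Sak}. Inside an induction on components, it runs a descending induction on $q$ and an induction on dimension, and it does so twice (\cite[Lemma 2.21, Theorem 2.22]{Sak}). Bounds on cohomological dimension start the descending induction. For $\lambda^n_r$ it treats $q>0$, $q=0$ and $q<0$ separately, using the rigidity theorem \cite[Theorem 1.2]{Sak0} and Sato's resolution \cite[Proposition 3.2.1]{Sa}. Our proof of Theorem \ref{A} is contained in \S\S\ref{formal}--\ref{hw}. Besides general facts on \'etale cohomology, it quotes only the regular case.

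Several ingredients have precedents. The induction on components, the surjectivity of the last Cousin differential and the anticommutativity of two boundary maps all occur in \cite[\S2]{Sak}, and Lemma \ref{compare} generalizes \cite[Lemma 2.18]{Sak}. In \cite[Proposition 2.6]{Sak0} that surjectivity is used to show that groups vanish; our main observation, Lemma \ref{zero}, is to apply it to maps. The functoriality of $\lambda^n_r$ is due to Sato \cite[Theorem 3.5.1]{Sa}, and the sequence (\ref{mv}) is a variant of his resolution. We prove both directly.

\subsection*{Notations}
Sheaves are abelian \'etale sheaves, and cohomology is \'etale cohomology. We write $X^{(s)}$ for the set of $x\in X$ with $\dim\cO_{X,x}=s$, and $\HO^*_x(X,-)$ for cohomology of $\spec(\cO_{X,x})$ with support in $x$. For $S\to X$ and $Z\subset X$ we put $S_Z=S\times_XZ$. We omit pull-backs to henselian localizations from the notation, and often also direct images under closed immersions.

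\section{Gersten-type conjecture}\label{main}

Let $X$ be a scheme of finite type and of pure dimension over $k$. We say that a sheaf on $X$ \emph{satisfies $\Ger(N)$} if its complex (\ref{cousin}) is exact on every henselian localization $S$ of $X$ for every $q\geq N$. We use three standard facts.

\begin{itemize}
\item The groups $\HO^*_x$ do not change on henselizing at $x$ (excision, \cite[III, Corollary 1.28]{M}).
\item On a henselian local scheme, the cohomology of a sheaf is that of its restriction to the closed point \cite[VIII, \S8]{SGA4}.
\item Let $i:Z\to X$ be closed of pure codimension $c$. Then $S_Z$ is empty or a henselian localization of $Z$. Since $S\to X$ preserves the codimension of points,
\begin{equation}\label{shift}
C^s_q(S,i_*\cK)=C^{s-c}_{q+c}(S_Z,\cK).
\end{equation}
In particular, $i_*$ preserves $\Ger(N)$ when $c=0$.
\end{itemize}

\subsection{Gluing Cousin complexes}\label{formal}

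Recall the construction of (\ref{cousin}) on $S$. Take an injective resolution $\cF\to I^\bullet$. For $s\geq0$ let $L^s\subset\Gamma(S,I^\bullet)$ consist of the sections with support of codimension $\geq s$. Let $L^{-1}\supset L^0$ be the cone of the identity of $L^0$. This finite filtration has a spectral sequence
\begin{equation}\label{ss}
E_1^{s,q}=\HO^{s+q}(L^s/L^{s+1})\Longrightarrow\HO^{s+q}(L^{-1})=0\qquad(-1\leq s\leq\dim S),
\end{equation}
whose rows are the complexes (\ref{cousin}).

\begin{lem}\label{zero}
Let $\cG$ and $\cG'$ be sheaves on $X$ such that one of them has zero stalk at each generic point. Suppose that $\cG$ satisfies $\Ger(N)$. Then every morphism $\cG\to\cG'[e]$ in the derived category induces the zero map
\[
\HO^{s+q}_x(S,\cG)\to\HO^{s+q+e}_x(S,\cG')
\]
for all henselian localizations $S$, all $x\in S^{(s)}$ and all $q\geq N-1$.
\end{lem}

\begin{proof}
We use induction on $s$. For $s=0$ the source or the target is zero. Let $s>0$. By excision we may assume that $x$ is the closed point of $S$. Consider (\ref{ss}) for $\cG$. From the second page on, the differentials into position $(s,q)$ come from rows $\geq N$, which vanish. Those out of it are zero because $s=\dim S$. Hence $E_2^{s,q}=E_\infty^{s,q}=0$, that is,
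\[
C^{s-1}_q(S,\cG)\to\HO^{s+q}_x(S,\cG)
\]
is surjective. Our morphism commutes with the Cousin differentials up to sign, and it kills the left-hand group by induction. So it kills the right-hand group.
\end{proof}

\begin{prop}\label{glue}
Let $i:V\to X$ be closed of pure codimension $1$, and let
\[
0\to\cF\to\cG\xrightarrow{\varphi}i_*\cK\to0
\]
be exact. Suppose that $\cG$ and $\cK$ satisfy $\Ger(N)$ on $X$ and $V$ respectively, and that
\begin{equation}\label{short}
0\to\HO^q(S,\cF)\to\HO^q(S,\cG)\xrightarrow{\varphi}\HO^q(S_V,\cK)\to0
\end{equation}
is exact for all henselian localizations $S$ of $X$ and all $q\geq N$. Then $\cF$ satisfies $\Ger(N)$.
\end{prop}

\begin{proof}
Fix $S$ and $q\geq N$. In the exact sequence of local cohomology
\[
C^s_{q-1}(S,\cG)\xrightarrow{\varphi}C^s_{q-1}(S,i_*\cK)\xrightarrow{\delta}C^s_q(S,\cF)\to C^s_q(S,\cG)\xrightarrow{\varphi}C^s_q(S,i_*\cK),
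\]
both maps $\varphi$ are zero by Lemma \ref{zero}. By (\ref{shift}) we obtain an exact sequence of complexes
\[
0\to C_q(S_V,\cK)[-1]\xrightarrow{\delta}C_q(S,\cF)\to C_q(S,\cG)\to0.
\]
By hypothesis the left complex has cohomology only in degree $1$, and the right one only in degree $0$. So $C_q(S,\cF)$ is exact in degrees $\geq2$, and we have an exact sequence
\[
0\to\HO^0(C_q(S,\cF))\to\HO^q(S,\cG)\xrightarrow{\partial}\HO^q(S_V,\cK)\to\HO^1(C_q(S,\cF))\to0.
\]
In view of (\ref{short}), it remains to check that $\partial=-\varphi$.

Take injective resolutions $I^\bullet$ of $\cF$ on $S$ and $K^\bullet$ of $\cK$ on $S_V$. By the horseshoe lemma, $\cG$ has the injective resolution $I^\bullet\oplus i_*K^\bullet$ with differential $(a,c)\mapsto(da+\delta c,dc)$, where $\delta$ induces the connecting maps above. Let $(a,c)$ be a global $q$-cocycle. As $c$ is supported on $S_V$, the cochain $a$ defines an element of $C^0_q(S,\cF)$ which lifts the class of $(a,c)$ in $C^0_q(S,\cG)$. Its Cousin differential is represented by $da=-\delta c$. Thus $\partial[(a,c)]=-[c]$.
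\end{proof}

\subsection{Logarithmic Hodge-Witt sheaves}\label{hw}

Let $\operatorname{char}(k)=p>0$, fix $n$ and $r$, and write $\lambda_Y=\lambda^n_{Y,r}$. On a regular $\mathbb{F}_p$-scheme, $W_r\Omega^n_{\log}$ denotes the image of $d\log:\mathbb{G}_m^{\otimes n}\to W_r\Omega^n$. We quote the regular case in the following form.

\begin{thm}\label{shiho}(Shiho \cite[Theorem 4.1, and Corollary 3.4 for $q<0$]{Sh})
On the spectrum of an excellent regular local $\mathbb{F}_p$-algebra, the complex (\ref{cousin}) of $W_r\Omega^n_{\log}$ is exact for every $q$.
\end{thm}

Let $R$ be a strictly henselian local ring of a normal crossing variety. The corresponding stalk of $\lambda$ is $(R^\times)^{\otimes n}/J_R$, where $J_R$ consists of the tensors whose $d\log$ vanishes at the generic points of $\spec(R)$. So the formation of $\lambda$ commutes with \'etale maps and with henselization.

For each minimal prime $\mathfrak{p}$ the ring $R/\mathfrak{p}$ is regular. By the injectivity in Theorem \ref{shiho} for $q=0$, the $d\log$ of an element of $J_R$ vanishes in $W_r\Omega^n_{R/\mathfrak{p}}$. This has two consequences. First, $\lambda_Y=W_r\Omega^n_{Y,\log}$ for smooth $Y$. Second, this $d\log$ vanishes under every homomorphism from $R$ to a field, so any homomorphism $R\to R'$ of such rings carries $J_R$ into $J_{R'}$. Hence pull-back of units makes $\lambda$ contravariant for all morphisms between normal crossing varieties, their henselian localizations and their strict henselizations. Pull-back along a closed immersion is surjective on stalks, because units lift.

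Now let $Y$ be simple, $D$ an irreducible component, $Z$ the union of the other components, and $V=Z\cap D$. Then $Z$ and $V$ are simple normal crossing varieties, and $V$ is empty or of pure codimension $1$ in $Y$.

\begin{lem}\label{retract}
Let $S$ be a henselian localization or a strict henselization of $Y$ whose closed point lies over a point $y\in V$. Then there is a retraction $\rho:S\to S_D$ which restricts to a retraction $S_Z\to S_V$.
\end{lem}

\begin{proof}
We first recall the usual coordinates. Let $D=Y_0,Y_1,\dots,Y_b$ be the components through $y$. \'Etale locally, $Y$ is a divisor $x_0\cdots x_b=0$ in a smooth variety $P$ with coordinates $x_0,\dots,x_d$, and the smooth component $Y_\nu$ is $x_\nu=0$. So the ideal of $Y_\nu$ in $\cO_{Y,y}$ is principal, with a generator $t_\nu$ which becomes a unit multiple of $x_\nu$. Choose $t_{b+1},\dots,t_d\in\cO_{Y,y}$ inducing \'etale coordinates on $Y_0\cap\dots\cap Y_b$. Then $t_0,\dots,t_d$ lift to \'etale coordinates on $P$, so they define an \'etale map $t$ from a Zariski neighbourhood of $y$ to $M_b$.

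Let $\pi:M_b\to M'=\{T_0=0\}$ be the projection which sets $T_0$ to zero, and regard $S$ as an $M'$-scheme through $\pi\circ t$. Its closed subscheme $S_D$ is a filtered limit of affine \'etale $M'$-schemes $U$. Since $S$ is henselian, each of the maps $S_D\to U$ extends uniquely to an $M'$-morphism $S\to U$. In the limit we get a retraction $\rho:S\to S_D$ over $M'$. It preserves the function $t_1\cdots t_b$, which defines $S_Z$ in $S$ and $S_V$ in $S_D$.
\end{proof}

\begin{thm}\label{lambda}
For every simple normal crossing variety $Y$, the sheaf $\lambda_Y$ satisfies $\Ger(N)$ for all integers $N$.
\end{thm}

\begin{proof}
We use induction on the pair (dimension, number of components), ordered lexicographically. The smooth case is Theorem \ref{shiho}. Otherwise the theorem holds for $Z$, $D$ and $V$, and we apply Proposition \ref{glue} to
\begin{equation}\label{mv}
0\to\lambda_Y\to\lambda_Z\oplus\lambda_D\xrightarrow{\varphi}\lambda_V\to0,\qquad\varphi(\alpha,\beta)=\alpha|_V-\beta|_V.
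\end{equation}

We check that (\ref{mv}) is exact on stalks. This is clear outside $V$. At a point of $V$, the first map is injective by the definition of $\lambda_Y$, and $\varphi$ is surjective because units lift. Let $(\alpha,\beta)\in\operatorname{Ker}\varphi$. Subtracting the image of a lift of $\alpha$ to $\lambda_Y$, we may assume that $\alpha=0$, and so $\beta|_V=0$. With $\rho$ as in Lemma \ref{retract}, the section $\rho^*\beta$ restricts to $\beta$ on $D$ and to $0$ on $Z$. Thus (\ref{mv}) is exact.

Let $S$ be a henselian localization of $Y$. Either $S_V$ is empty or it is a retract of $S_Z$. So $\HO^q(S_Z,\lambda_Z)\to\HO^q(S_V,\lambda_V)$ is surjective for all $q$, and the cohomology sequence of (\ref{mv}) breaks up into the sequences (\ref{short}).
\end{proof}

\subsection{General coefficients}\label{general}

In this subsection $k$ is any field.

\begin{lem}\label{compare}
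Let $\psi:\cF\to\cG$ be a map of sheaves on $X$ which is bijective on $\HO^q(S,-)$ for all henselian localizations $S$ and all $q\geq N$. Then $\psi$ is bijective on $\HO^{c+q}_x(S,-)$ for all such $S$ and $q$ and all $x\in S^{(c)}$. In particular, $\cF$ satisfies $\Ger(N)$ if $\cG$ does.
\end{lem}

\begin{proof}
We use induction on $c$, and by excision we assume that $x$ is the closed point of $S$. By hypothesis and induction, $\psi$ is bijective on $\HO^u(L^s/L^{s+1})$ for $-1\leq s<c$ and $u\geq s+N$. Apply the five lemma to the cohomology of
\[
0\to L^{s+1}/L^c\to L^s/L^c\to L^s/L^{s+1}\to0
\]
for $s=c-2,\dots,-1$ in turn. It shows that $\psi$ is bijective on $\HO^u(L^s/L^c)$ for $-1\leq s<c$ and $u\geq c-1+N$. Since $L^{-1}$ is acyclic, $\HO^u(L^{-1}/L^c)=\HO^{u+1}(L^c)=\HO^{u+1}_x(S,-)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Put $\cF=\cF_Y$. Property $\mathrm{P}_1$ follows from Condition \ref{cond}(a) and Lemma \ref{compare}.

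For $\mathrm{P}_3$ we use the induction of Theorem \ref{lambda}, starting from Condition \ref{cond}(b). Let $D$ be a component, $Z'$ the union of the others and $V=Z'\cap D$. By induction and Lemma \ref{compare}, the inverse images $\cF|_{Z'}$, $\cF|_D$ and $\cF|_V$ satisfy $\Ger(N)$. The sequence
\[
0\to\cF\to\cF|_{Z'}\oplus\cF|_D\to\cF|_V\to0
\]
is split exact after restriction to any point. So it is exact, and it stays exact after applying $\HO^q(S,-)$ for a henselian localization $S$. Proposition \ref{glue} now gives $\mathrm{P}_3$.

For $\mathrm{P}_2$, note that $i_*i^*\cF$ satisfies $\Ger(N)$, by $\mathrm{P}_3$ for $Z$ and Lemma \ref{compare}. By Lemma \ref{zero}, the connecting morphism $i_*i^*\cF\to j_!j^*\cF[1]$ is zero on $\HO^{s+q}_y$ for $q\geq N-1$. Together with $\mathrm{P}_1$ this gives $\mathrm{P}_2$.

Finally, Galois cohomology is torsion in positive degrees, so $\HO^q(S,\cF\otimes\mathbb{Q})=0$ for $q\geq T$. Local cohomology commutes with $\otimes\mathbb{Q}$. Hence the last assertion, for $Y$ and for its henselian localizations, is Lemma \ref{compare} applied to $\cF\otimes\mathbb{Q}\to0$.
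\end{proof}

\begin{rem}\label{conv}
In \cite{Sak} a henselization is itself treated as a normal crossing variety, carrying the pulled-back sheaf, and it is henselized again in the proofs. Condition \ref{cond} spells out this convention. A henselian localization of $X$ is a filtered limit of local schemes of \'etale $X$-schemes, and also of their henselizations, and (\ref{cousin}) commutes with these limits. So, for coefficients compatible with \'etale pull-back, it suffices to check Condition \ref{cond} on the schemes obtained by henselizing once.
\end{rem}

\begin{cor}\label{mu}
Let $Y$ be a simple normal crossing variety over $k$, let $y\in Y$, and let $l$ be invertible in $k$. Then the complex (\ref{cousin}) of $\mu_l^{\otimes n}$ on $\spec(\cO^h_{Y,y})$ is exact for all $q$ and $n$.
\end{cor}

\begin{proof}
We check Condition \ref{cond} for every $N$. Part (a) holds because $\mu_l^{\otimes n}$ commutes with pull-back. The Bloch-Ogus-Gabber theorem (\cite{BO}, \cite{CHK}) says that (\ref{cousin}) is exact for $\mu_l^{\otimes n}$ on the local rings of smooth $k$-varieties. Part (b) follows by passing to the limit as in Remark \ref{conv}.
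\end{proof}

\section{Normal crossing varieties which are not simple}\label{nonsimple}

Let $Y$ be any normal crossing variety, $y\in Y$ and $A=\cO^h_{Y,y}$. Define $m$ as in Proposition \ref{B}. The irreducible components of $\spec(A)$ correspond to the Galois orbits of branches, so $m=1$ exactly when they are all regular.

\begin{prop}\label{transfer}
There is a finite \'etale $A$-algebra $A'$ of degree $m$ which is the henselization of a simple normal crossing variety \'etale over $Y$. The cohomology of the complexes (\ref{cousin}) of $\lambda^n_r$ (resp.\ $\mu_l^{\otimes n}$) on $\spec(A)$ is killed by $m$. It vanishes if $m$ is prime to $p$ (resp.\ to $l$).
\end{prop}

\begin{proof}
Let $A'$ correspond to the kernel of the Galois action on the branches. Its minimal primes then correspond to single branches. Write $A'=\cO^h_{U,u}$ with $U$ \'etale over $Y$. Refining the neighbourhood $(U,u)$, we may assume that these finitely many primes have distinct images in $U$. Then each component of $U$ through $u$ has one branch at $u$, so it is smooth there. After shrinking, $U$ is simple.

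Let $f:\spec(A')\to\spec(A)$ be the projection and $\cF$ the sheaf in question. The composite $\cF\to f_*f^*\cF\to\cF$ of the unit and the trace is multiplication by $m$ \cite[IX, \S5]{SGA4}. The Cousin complexes of $f_*f^*\cF$ are those of $f^*\cF$, which are exact by Theorem \ref{lambda} or Corollary \ref{mu}. So $m$ kills the cohomology in question, and so does $p^r$ (resp.\ $l$).
\end{proof}

When $m=1$ we have $A'=A$. As the assertions of Theorem \ref{C} at $y$ concern only $A$, that theorem also covers all such points.

\begin{exa}\label{counter}
Let $k=\mathbb{F}_p$, let $k'/k$ be the extension of degree $p$, and let $Y\subset\mathbb{A}^p_k$ be the zero locus of the norm form of $k'/k$. For $p=2$ this is the curve $T_0^2+T_0T_1+T_1^2=0$. Over $k'$ the norm form is a product of $p$ independent linear forms, which the Galois group permutes cyclically. So $Y$ is an irreducible normal crossing variety, and $m=p$ at the origin $y$.

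The covering $Y_{k'}\to Y$ is a $\mathbb{Z}/p$-torsor, and $\mathbb{Z}/p=\lambda^0_1$. Its class in $\HO^1(A,\lambda^0_1)$ is nonzero, since its fibre over $y$ is $\spec(k')$. It splits over the generic point of $Y$, since $Y_{k'}$ has $p$ components. Therefore
\[
\HO^1(A,\lambda^0_1)\to\bigoplus_{x\in\spec(A)^{(0)}}\HO^1_x(A,\lambda^0_1)
\]
is not injective.
\end{exa}

\end{document}
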